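\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Algebraic Independence of Quantum Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum A-periods of Laurent polynomials in two $q$-commuting variables whose Newton polygons contain the origin in their interior. We prove that, for generic $q$, pairwise distinct periods are algebraically independent together with all their derivatives. In particular, there is no quantum Picard--Fuchs equation in the modulus, be it differential, $q$-difference or mixed, linear or nonlinear. For local $\PP^1\times\PP^1$ and local $\PP^2$ this holds at every complex $q$ that is not a root of unity. Hence the averaged Green function of the Hofstadter model is differentially transcendental at every irrational flux. The proof rests on an all-orders formula for the late coefficients of the period, in which the mirror map reappears inside a theta series. We also give a quasi-linear algorithm for the period of local $\PP^1\times\PP^1$.
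\end{abstract}

\section{Introduction}

The periods of a family of curves satisfy a Picard--Fuchs equation, and this equation is the main computational tool of local mirror symmetry. Quantizing the mirror curve of a toric Calabi--Yau threefold deforms its periods into quantum periods \cite{ACDKV}. These appear in the topological string/spectral theory correspondence \cite{GHM}, in logarithmic Gromov--Witten theory \cite{GRZZ} and in the Hofstadter model \cite{HKT}. The subject of this paper is whether the Picard--Fuchs equation survives the deformation.

\medskip\noindent
\textbf{Constant terms in the quantum torus.}
Let $yx=qxy$. For $u=(a,b)$ and $u'=(a',b')$ in $\Z^2$ put
\[
e_u=q^{ab/2}x^ay^b,\qquad \omega(u,u')=ba'-ab',\qquad\text{so that}\qquad e_ue_{u'}=q^{\omega(u,u')/2}e_{u+u'} .
\]
The $e_u$ are the Weyl-ordered monomials used to quantize mirror curves. For a finite sum $W=\sum a_ue_u$, let $c_n=\CT W^n$ be the coefficient of $e_0$ in $W^n$, and set
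\[
G_W(T)=\sum_{n\ge0}c_nT^n,\qquad f_W(T)=\sum_{n\ge1}\frac{c_n}{n}T^n,\qquad G_W=1+T\frac{df_W}{dT}.
\]
The quantum A-period is $-f_W$ \cite{GRZZ}. We also call $G_W$ the period of $W$. We say that $W$ is \emph{convenient} if the origin is an interior point of its Newton polygon. The basic examples are
\begin{equation}\label{eq:examples}
a_1x+a_2y+a_3x^{-1}+a_4y^{-1},\qquad a_1x+a_2y+a_3x^{-1}y^{-1}\qquad(\text{all }a_i\neq0),
\end{equation}
the mirrors of local $\PP^1\times\PP^1$ and local $\PP^2$.

\medskip\noindent
\textbf{The quantum Picard--Fuchs problem.}
At $q=1$ the series $G_W$ satisfies a linear differential equation. The corrections in powers of $\log q$ are computed from it by differential operators \cite{HKRS}. At finite $q$ there are TBA-like functional equations \cite{CGGLRS,Huang}, but they shift an auxiliary variable and leave $T$ fixed.

Chervov, Gaiur, Galkin, Levkovich-Maslyuk, Rubtsov and Shakirov \cite{CGGLRS} asked whether the period of $x+x^{-1}+y+y^{-1}$ satisfies a linear $q$-difference equation in the modulus $T^2$. They excluded equations of order at most $8$ and degree at most $18$ by computation, and left the question open.

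\medskip\noindent
\textbf{Main results.}
We prove that quantum periods obey a theorem of Lindemann--Weierstrass type. Call a family of series \emph{differentially independent} over a ring if the series and all their derivatives are algebraically independent over that ring.

\begin{theorem}[Generic $q$]\label{thm:A}
Let $q$ be an indeterminate. Let $W_1,\dots,W_r$ be convenient, each with coefficients $a_u$ in $\C$ or in $\mathbb R_{\ge0}[q^{\pm1/2}]$, and let $\rho_1,\dots,\rho_r\in\C(q^{1/2})^\times$. If the series $G_{W_k}(\rho_kT)$ are pairwise distinct, then they are differentially independent over $\C(q^{1/2},T)$.

In particular, for any one such $W$ the series
\begin{equation}\label{eq:family}
G_W^{(i)}(q^{j/2}T),\qquad i\ge0,\quad j\in\Z,
\end{equation}
are algebraically independent over $\C(q^{1/2},T)$.
\end{theorem}

The question of \cite{CGGLRS} is the case of linear relations with $i=0$ for a single polynomial. If $W$ is not convenient, then $G_W$ is algebraic (Proposition~\ref{prop:classical}). So for generic $q$ and complex coefficients there is a complete dichotomy: the period is algebraic, or it satisfies no algebraic differential-difference equation at all.

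\begin{theorem}[Numerical $q$]\label{thm:B}
Let $q\in\C^\times$, and let $W_1,\dots,W_r$ be polynomials of the form \eqref{eq:examples} with complex coefficients. If $q$ is a root of unity, their periods are $D$-finite. Otherwise their periods, if pairwise distinct, are differentially independent over $\C(T)$. In particular, the series \eqref{eq:family} are then algebraically independent over $\C(T)$ for each $W=W_k$.
\end{theorem}

Take $q=e^{2\pi\mathrm i\alpha}$ and $W=y+y^{-1}+\mathfrak m(x+x^{-1})$ with $\alpha$ and $\mathfrak m\ne0$ real. Then $E^{-1}G_W(E^{-1})$ is the Stieltjes transform of the density of states of the almost Mathieu operator. By Theorem~\ref{thm:B} it satisfies an algebraic differential equation if and only if $\alpha$ is rational.

\medskip\noindent
\textbf{Large-order behaviour.}
The number $c_n$ counts closed lattice walks with weight $q^{\rm area}$. For $|q|>1$ it is governed by walks close to a dilate of the polar polygon of $W$. Let $L$ be twice the area of that polygon; $L=8$ and $L=9$ in \eqref{eq:examples}. When the vertices of the Newton polygon are primitive, Theorem~\ref{thm:large} states that, to all orders in the asymptotics of the coefficients,
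\begin{equation}\label{eq:intro}
f_W(T)\ \sim\ \sum_\delta q^{\delta^2/2L}\,\lambda^\delta\,C_\delta(T)\,z(T)^\delta,\qquad z(T)=Te^{f_W(T)} .
\end{equation}
Here $\lambda$ is a constant, $\delta$ runs over a rational arithmetic progression, and the series $C_\delta$ are periodic in $\delta$. The series $z$ is the quantum mirror map. Thus the late coefficients of a period carry the exponential $e^{\delta f_W}$ of the period itself. Distinct periods give linearly independent exponentials, and linearization converts this into algebraic independence.

\medskip\noindent
\textbf{Earlier work.}
Growth like $q^{cn^2}$ with $|q|>1$ excludes algebraic differential equations by Maillet's theorem \cite{Maillet}. It does not exclude $q$-difference equations, whose solutions typically grow in this way \cite{Zhang,CF,BM}.

Linearizing an equation along a divergent solution is a standard device in those papers. We organize it as a derivation, following Borinsky's treatment of factorially divergent series \cite{Borinsky}. The leading term of \eqref{eq:intro} has a predecessor in the formula of Prellberg and Owczarek for inflated self-avoiding polygons \cite{PO}. Related stabilization formulas are known for moduli of sheaves on del Pezzo surfaces \cite{PSSZ,GW}. We also use the isoperimetric theorem in a normed plane \cite{Busemann} and Schur's method of normal forms \cite{Schur}, and we prove both in the form required. To our knowledge, formula \eqref{eq:intro} and the independence theorems are new.

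\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:classical} treats the cases in which the period is classical. Section~\ref{sec:calculus} sets up a calculus of asymptotic expansions. Sections~\ref{sec:walks} and~\ref{sec:normal} contain the geometric and the algebraic input for the large-order formula, which is proved in Section~\ref{sec:large}. Section~\ref{sec:indep} derives independence under a growth condition. Section~\ref{sec:leading} verifies that condition and proves the main theorems. Section~\ref{sec:fast} answers an algorithmic question of \cite{CGGLRS}, and Section~\ref{sec:concl} lists open problems.

\section{The classical cases}\label{sec:classical}

The following standard facts explain the hypotheses of the main theorems.

\begin{proposition}\label{prop:classical}
If $W$ is not convenient, then $G_W$ is algebraic. If $q$ is a root of unity, then $G_W$ is $D$-finite.
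\end{proposition}

\begin{proof}
Let $q$ have order $d$. Choose invertible $d\times d$ matrices $P,Q$ with $QP=qPQ$, and substitute $x=XP$, $y=YQ$ with commuting $X,Y$. Then $G_W=d^{-1}\CT_{X,Y}\operatorname{tr}(1-TW)^{-1}$. The substitution $T\mapsto(TXY)^N$, with $N$ large, exhibits $G_W(T^N)$ as the diagonal of a rational power series. Such diagonals are $D$-finite \cite{Lipshitz}.

If $W$ is not convenient, some nonzero linear form is nonnegative on its Newton polygon. Only monomials in the kernel of this form contribute to $c_n$, and they are powers of a single $e_v$. So $G_W(T^N)$ is the diagonal of a rational power series in two variables, which is algebraic \cite{Furstenberg}.
\end{proof}

\section{Asymptotics of $q$-Gevrey series}\label{sec:calculus}

In this section we construct a derivation that records the asymptotic expansion of the coefficients of a series.

From here through Section~\ref{sec:leading}, $K$ is an algebraically closed field of characteristic zero, complete for an absolute value that may be archimedean or not. We take $q\in K$ with $|q|>1$ and fix compatible rational powers of $q$. For positive integers $n$, both $|n|$ and $|n|^{-1}$ are bounded by a power of $n$.

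Fix a rational $\kappa>0$ and an integer $M\ge1$. Put $s=T^{1/M}$ and $\theta=T\,d/dT$. For $\varphi=\sum\varphi_nT^n\in K((s))$, where $n\in\frac1M\Z$, define
\[
\|\varphi\|=\limsup_{n\to\infty}\bigl(|\varphi_n|\,|q|^{-\kappa n^2}\bigr)^{1/n},\qquad
\mathcal G=\{\|\varphi\|<\infty\},\qquad \mathcal N=\{\|\varphi\|=0\}.
\]
For $c\in K^\times$ one has
\[
\|\varphi+\psi\|\le\max(\|\varphi\|,\|\psi\|),\quad \|c\varphi\|=\|\varphi\|,\quad
\|T^l\varphi\|=|q|^{-2\kappa l}\|\varphi\|,\quad\|\theta\varphi\|\le\|\varphi\| .
\]
Let $\mathcal M$ be the completion of $\mathcal G/\mathcal N$, and let $\partial:\mathcal G\to\mathcal M$ be the natural map. The operator $\theta$ acts on $\mathcal M$ and commutes with $\partial$.

Give $K((s))$ the absolute value that is trivial on $K$ and equals $|q|^{-2\kappa}$ at $T$. Multiplication by Laurent polynomials in $s$ extends by continuity and makes $\mathcal M$ a normed vector space over this complete field. All norms on a finite-dimensional space over a complete field are equivalent. Hence every finitely generated $K[[s]]$-submodule of $\mathcal M$ is closed.

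\begin{lemma}[Leibniz rule]\label{lem:leibniz}
The sets $\mathcal G$ and $\mathcal N$ are rings, and $\partial(\varphi\psi)=\varphi\,\partial\psi+\psi\,\partial\varphi$ for $\varphi,\psi\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $\rho>\max(\|\varphi\|,\|\psi\|)$. Write $\varphi=\varphi'+\varphi''$, where $\varphi'$ consists of the terms of order less than $J$, and split $\psi$ likewise. Then
\[
\varphi\psi=\varphi'\psi+\psi'\varphi-\varphi'\psi'+\varphi''\psi''.
\]
For $J\le k\le n-J$ we have $k^2+(n-k)^2\le n^2-2Jn+2J^2$. Thus $\|\varphi''\psi''\|\le\rho|q|^{-2\kappa J}$. Let $J\to\infty$.
\end{proof}

For $\mu\in K^\times$ and $H=\sum_ls^lH_l(\vartheta)\in K[\vartheta]((s))$ define
\[
\Theta_\mu=\partial\sum_{\delta\in\frac1M\Z_{\ge0}}q^{\kappa\delta^2}\mu^{M\delta}T^\delta,\qquad
H\Theta_\mu=\sum_ls^lH_l(\theta)\Theta_\mu\in\mathcal M .
\]
Thus $H\Theta_\mu$ is the asymptotic meaning of $\sum_\delta q^{\kappa\delta^2}\mu^{M\delta}H(T,\delta)T^\delta$. It is $K((s))$-linear in $H$, and
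\begin{equation}\label{eq:thetaH}
\theta(H\Theta_\mu)=(\theta H+\vartheta H)\Theta_\mu .
\end{equation}

\begin{lemma}[Independence of exponentials]\label{lem:exp}
Put $\epsilon=q^{2\kappa/M^2}$, and let $S$ be a set of representatives of $K^\times/\epsilon^{\Z}$.
\begin{enumerate}
\item[(i)] For $h\in sK[[s]]$, the line $K((s))\,e^{h\vartheta}\Theta_\mu$ depends only on $h$ and on $\mu$ modulo $\epsilon^\Z$.
\item[(ii)] The elements $\vartheta^ie^{h\vartheta}\Theta_\mu$, for $i\ge0$, $h\in sK[[s]]$ and $\mu\in S$, are linearly independent over $K((s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing coefficients gives $s\Theta_\mu\in K^\times\Theta_{\mu/\epsilon}$. Part (i) follows, because $\theta s=s(\theta+1/M)$ and $e^{h(\vartheta+1/M)}=e^{h/M}e^{h\vartheta}$.

Suppose a finite sum $\sum_{\mu\in S}H_\mu\Theta_\mu$ vanishes. Each term $s^lH_{\mu,l}(\theta)\Theta_\mu$ is the class of a series with coefficients $q^{\kappa n^2}P_\nu(n)\nu^{Mn}$. Here $\nu=\mu\epsilon^{-l}$, and the polynomial $P_\nu$ is nonzero exactly when $H_{\mu,l}$ is. The numbers $\nu$ are distinct and tend to $0$.

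If some $P_\nu\ne0$, let $\rho$ be the largest $|\nu|$ for which this happens. The terms with $|\nu|<\rho$ add up to an element of norm less than $\rho^M$. The finitely many terms with $|\nu|=\rho$ add up to an element of norm exactly $\rho^M$: a suitable linear combination of shifts of the sequence $\sum P_\nu(n)\nu^{Mn}$ equals a single exponential $\nu^{Mn}$. This is a contradiction, so all $H_\mu=0$.

Finally, the $\vartheta^ie^{h\vartheta}$ are linearly independent over $K((s))$ in $K[\vartheta]((s))$. Indeed, $d/d\vartheta$ is $K((s))$-linear, and they form Jordan chains for its distinct eigenvalues $h$.
\end{proof}

\section{Walks of nearly maximal area}\label{sec:walks}

We now describe the walks that govern $c_n$. Let $W=\sum a_ue_u$ be convenient, with coefficients in $K$ and Newton polygon $\Delta$. Write $f=f_W=\sum f_nT^n$. Number the vertices $v_1,\dots,v_m$ of $\Delta$ cyclically, so that $\omega(v_i,v_{i+1})>0$, and put $a_i=a_{v_i}$. The polar polygon
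\[
\Pi=\{p\in\mathbb R^2:\ \omega(p,u)\le1\text{ for all }u\in\Delta\}
\]
has vertices $\gamma_1,\dots,\gamma_m=\gamma_0$, given by $\omega(\gamma_i,v_i)=\omega(\gamma_i,v_{i+1})=1$. Its $i$-th side $[\gamma_{i-1},\gamma_i]$ lies on the line $\omega(p,v_i)=1$, and $\gamma_i-\gamma_{i-1}=\ell_iv_i$ with $\ell_i\in\mathbb Q_{>0}$. Put
\[
L=\sum_i\ell_i,\qquad\kappa=\frac1{2L}.
\]
Let $\gamma:\mathbb R/\Z\to\partial\Pi$ start at $\gamma_0$ and have velocity $Lv_i$ on the $i$-th side.

The area of a closed curve $p$ is $A=\frac12\oint\omega(p,dp)$. A word $u_1\cdots u_n$ in vectors is \emph{closed} if its letters sum to zero. It then traces a polygon from the origin with area $A=\frac12\sum_{i<j}\omega(u_i,u_j)$, and for lattice vectors $e_{u_1}\cdots e_{u_n}=q^A$. Adding vectors $d_j$ with $\sum d_j=0$ to the letters of a closed word changes its area by
\begin{equation}\label{eq:variation}
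\sum_j\omega(\bar p_j,d_j)+A(d_1d_2\cdots),
\end{equation}
where $\bar p_j$ is the midpoint of the $j$-th edge. This follows by expanding the quadratic form $A$.

\begin{lemma}[Isoperimetric inequality]\label{lem:wulff}
A closed Lipschitz curve $p:[0,n]\to\mathbb R^2$ with $\dot p\in\Delta$ almost everywhere has area at most $\kappa n^2$. Equality holds exactly for the curves $p(t)=c+\frac nL\gamma(\sigma+t/n)$.
\end{lemma}

\begin{proof}
Take $n=1$. The admissible curves with $p(0)=0$ form a convex set, compact for uniform convergence. The area is continuous on it, since $A(p)-A(\tilde p)=\frac12\int\omega(p-\tilde p,\dot p+\dot{\tilde p})\,dt$. Let $p$ be a maximizer; then $A(p)\ge A(\gamma/L)=\kappa$.

By the first variation, $u=\dot p$ maximizes $\int\omega(p,u)\,dt$ among measurable $u:[0,1]\to\Delta$ with $\int u=0$. The supremum subject to $\int u=w$ is a concave function of $w\in\Delta$. It has a supergradient $\omega(c,\cdot)$ at the interior point $0$. Hence for almost every $t$
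\[
\omega(p(t)-c,\dot p(t))=H(p(t)-c),\qquad H(\cdot):=\max_{u\in\Delta}\omega(\cdot,u).
\]
For such $t$, the nonnegative function $t'\mapsto H(p(t')-c)-\omega(p(t')-c,\dot p(t))$ vanishes at $t'=t$. Differentiating there shows that $H(p-c)$ has derivative zero almost everywhere. So it is a constant $r$, and $r=2A(p)>0$.

Thus $p-c$ runs along $r\,\partial\Pi$ with $\omega(p-c,\dot p)=r$. Since $\omega(\gamma,\dot\gamma)=L$, we get $p(t)=c+r\gamma(\sigma+t/(rL))$. The curve is closed, so $1/(rL)$ is a positive integer. The area $r/2$ is largest when this integer is $1$.
\end{proof}

Fix constants $b$ and $B$. A \emph{walk of length $n$} is a closed word with $n$ letters in $\Delta\cap\Z^2$, called \emph{steps}, and at most $b$ further letters of norm at most $b$, called \emph{jumps}. The \emph{time} of a letter is the number of steps before it. A walk is \emph{large} if its area is at least $\kappa n^2-Bn$. All $o(\cdot)$ terms below are uniform for fixed $b$ and $B$.

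\begin{lemma}[The cost of a letter]\label{lem:cost}
For every large walk there are $c$ and $\sigma$ such that its position at each time $t$ is $c+\frac nL\gamma(\sigma+t/n)+o(n)$. Write $\gamma[w]=\gamma(\sigma+t/n)$ for a letter $w$ at time $t$. Then, for any set $\Sigma$ of at most $b$ steps,
\begin{equation}\label{eq:cost}
A\le\kappa n^2+\frac nL\sum_{\text{\rm jumps }w}\omega(\gamma[w],w)-\frac nL\sum_{u\in\Sigma}\bigl(1-\omega(\gamma[u],u)\bigr)+o(n).
\end{equation}
\end{lemma}

\begin{proof}
Delete the jumps and the steps in $\Sigma$. The $v_i$ span the plane positively, so the deleted letters sum to $\sum\epsilon_iv_i$ with bounded $\epsilon_i\ge0$. Inserting the segments $\epsilon_iv_i$ anywhere gives a curve as in Lemma~\ref{lem:wulff}, of duration $n'=n-\#\Sigma+\sum\epsilon_i$. The positions change by $O(1)$ and the area by $O(n)$. After rescaling by $1/n$, compactness and the equality case of Lemma~\ref{lem:wulff} give the first claim.

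Now insert $\epsilon_iv_i$ at a time $t$ at which $\gamma(\sigma+t/n)$ lies on the $i$-th side. By \eqref{eq:variation}, in which $c$ cancels, the new area is
\[
A+\frac nL\sum_i\epsilon_i-\frac nL\sum_{\text{deleted }w}\omega(\gamma[w],w)+o(n).
\]
It is at most $\kappa n'^2=\kappa n^2+\frac nL(\sum\epsilon_i-\#\Sigma)+O(1)$.
\end{proof}

To remove the freedom of cyclic rotation, we make walks start at a corner. Choose a linear form $\xi$ with all $\xi(v_i)\neq0$ whose minimum on $\Pi$ is at $\gamma_0$. Then $0$ is the only local minimum of $\xi\circ\gamma$.

Fix a small $\varepsilon>0$, and let $\varepsilon n\le k,l\le n/2$. Consider a walk whose first $k$ and last $l$ letters are steps. Call it \emph{marked} if $\xi\ge0$ at its positions at times $1,\dots,k$, and $\xi>0$ at its positions at times $n-l,\dots,n-1$. Accordingly, let $W_+^k$ be the part of the expansion of $W^k$ formed by the words whose initial segments all have $\xi\ge0$. Let $W_-^l$ be the part of $W^l$ formed by the words whose nonempty final segments all have $\xi<0$.

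\begin{lemma}[Marking]\label{lem:mark}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] For a large marked walk one may take $\sigma=0$ in Lemma~\ref{lem:cost}.
\item[(ii)] Whether a large walk is marked does not depend on $k$ and $l$.
\item[(iii)] Exactly one of the $n$ cyclic rotations of a large walk without jumps is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Along any sequence of large marked walks, a limit point of $\sigma$ is a local minimum of $\xi\circ\gamma$. So $\sigma=o(1)$, which gives (i). It follows that $\xi>0$ at all times in $[\varepsilon n,n-\varepsilon n]$, which gives (ii).

For (iii), note that $\xi$ attains its minimum along the cyclic walk only within one time window of length $o(n)$. By (i), a marked rotation starts within $o(n)$ of this window. It is therefore marked exactly when it starts at the first time in the window at which the minimum is attained.
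\end{proof}

The \emph{weight} of a walk is $q^A$ times the product of the coefficients of its letters. Put $C_0=2\max(1,\sum|a_u|)$. In any constant term made of $n$ factors $W$ and finitely many fixed Laurent polynomials, any set of walks of area at most $\kappa n^2-Bn$ has total weight
\begin{equation}\label{eq:crude}
O\bigl(C_0^n|q|^{\kappa n^2-Bn}\bigr).
\end{equation}
The constant $C_0$ does not depend on the inserted polynomials. By Lemma~\ref{lem:wulff}, $f\in\mathcal G$. By Lemma~\ref{lem:mark}(iii), for every $B$,
\begin{equation}\label{eq:marked}
f_n=\bigl(\text{total weight of the large marked walks without jumps}\bigr)+O\bigl(C_0^n|q|^{\kappa n^2-Bn}\bigr).
\end{equation}

\section{The normal form at a vertex}\label{sec:normal}

Along the $i$-th side of a large walk almost all steps equal $v_i$. In this section we absorb the other steps by a conjugation.

Write $v_i=g_iv_i'$ with $v_i'$ primitive and $g_i\ge1$, and put $X_i=e_{v_i'}$. From now on $M$ is a positive integer such that all $M/g_i$, $M\ell_i$ and $M\gamma_i$ are integral. Let
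\[
\Gamma_i=\{w\in\Z^2:\ \omega(\gamma_{i-1},w)\le0,\ \omega(\gamma_i,w)\le0\},\qquad
\deg_ie_w=\omega\bigl(\tfrac12(\gamma_{i-1}+\gamma_i),w\bigr).
\]
The degree is negative on $\Gamma_i\setminus\{0\}$, and only finitely many points of $\Gamma_i$ have degree above a given bound. Hence the formal sums supported in finitely many translates of $\Gamma_i$ form an algebra, on which $\CT$ is a trace. The polynomial $W$ is supported in $v_i+\Gamma_i$, and its leading term $a_iX_i^{g_i}$ has degree $1$.

\begin{lemma}[Normal form]\label{lem:normal}
There are series $U_i$ and $V_i=U_i^{-1}$, supported in $\Gamma_i$ and with constant term $1$, and a series $E_i(X)=\sum_{k\le g_i}E_{i,k}X^k$ with $E_{i,g_i}=a_i$, such that $V_iWU_i=E_i(X_i)$.

Put $\mathcal F_i(Y)=T\,E_i(T^{-1/g_i}Y)\in a_iY^{g_i}+sK[Y^{\pm1}][[s]]$. The equation $\mathcal F_i(y)=1$ has solutions $y_{i,1},\dots,y_{i,g_i}\in K[[s]]$ with distinct nonzero constant terms. They satisfy
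\begin{equation}\label{eq:roots}
a_iy_{i,\beta}^{\,g_i}=e^{-h_{i,\beta}},\qquad h_{i,\beta}\in sK[[s]],\qquad [T^n]h_{i,\beta}=f_n\ \text{ for all integers }n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. For $w\in\Gamma\setminus\Z v'$, conjugation by $1+ce_w$ adds
\[
ca\,[e_v,e_w]=ca\bigl(q^{\omega(v,w)/2}-q^{-\omega(v,w)/2}\bigr)e_{v+w}
\]
and terms of lower degree. The bracket on the right is nonzero. So the monomials off the line $\Z v'$ can be removed one at a time, in order of decreasing degree. The product of the conjugating factors converges to $U$. As $\CT$ is a trace, $c_n=\CT_XE(X)^n$.

Fix $a^{1/g}$. Solve $E(X)=\tau^g$ by a series
\[
X(\tau)=a^{-1/g}\,\tau\exp\Bigl(-\frac1g\sum_{j\ge1}\eta_j\tau^{-j}\Bigr).
\]
Invariance of the residue under a change of variable gives
\[
c_n=\CT_\tau\bigl(\tau^{gn}\,\tau X'(\tau)/X(\tau)\bigr)=n\eta_{gn}.
\]
For $\zeta^g=1$, the series $y=T^{1/g}X(\zeta T^{-1/g})$ solves $\mathcal F(y)=1$ and has constant term $\zeta a^{-1/g}$. It satisfies $ay^g=e^{-h}$ with $h=\sum_j\eta_j\zeta^{-j}T^{j/g}$. The coefficient of $T^n$ in $h$ is $\eta_{gn}=f_n$.
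\end{proof}

\section{The large-order formula}\label{sec:large}

We now combine the two preceding sections. For $\alpha=(\alpha_1,\dots,\alpha_m)$ with $1\le\alpha_i\le g_i$ put
\[
h_\alpha=\sum_i\frac{\ell_i}{L}\,h_{i,\alpha_i}.
\]
By \eqref{eq:roots}, \emph{the terms of $h_\alpha$ with integer exponents add up to $f$}. If all vertices are primitive, there is a single $\alpha$, and $h_\alpha=f$. Let $\Lambda$ be the set of solutions of $\mu^{M^2L}=\prod_ia_i^{M\ell_i}$.

\begin{theorem}[Large-order formula]\label{thm:large}
For every convenient $W$ there are $C_{\alpha,\mu}\in K[[s]]$ such that
\begin{equation}\label{eq:large}
\partial f=\sum_\alpha\sum_{\mu\in\Lambda}C_{\alpha,\mu}\,e^{h_\alpha\vartheta}\,\Theta_\mu .
\end{equation}
\end{theorem}

Explicitly, for every $B$ there is $J$ such that, with $\delta\in\frac1M\Z$,
\[
f_n=\sum_{n-J<\delta\le n}q^{\kappa\delta^2}\,[T^{n-\delta}]\sum_{\alpha,\mu}\mu^{M\delta}C_{\alpha,\mu}e^{\delta h_\alpha}+O\bigl(|q|^{\kappa n^2-Bn}\bigr).
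\]
This is the meaning of \eqref{eq:intro}. The terms with $\delta<n$ have an extra exponentially small factor, so
\begin{equation}\label{eq:sharp}
f_n=O\bigl(|\mu|^{Mn}|q|^{\kappa n^2}\bigr),\qquad\mu\in\Lambda .
\end{equation}

\begin{proof}
We cut each walk in the middle of each side and insert the normal form there. Lengthening all sides at once then becomes an exact symmetry, which gives a recursion.

\medskip\noindent
\emph{Step 1 -- Cutting the walk.}
Let $t_i\in(0,1)$ be the time at which $\gamma$ passes the midpoint of the $i$-th side. A \emph{splitting} of $n$ is a tuple $\mathbf n=(n_0,\dots,n_m)$ with sum $n$ and $n_0+\dots+n_{i-1}=t_in+O(1)$. The \emph{standard} splitting has these partial sums equal to $\lfloor t_in\rfloor$.

Fix a large $R$. Discard the terms of degree below $-R$ from $U_i$ and $V_i$, and those of degree below $1-R$ from $E_i$. We keep the same letters for the truncations. All monomials of the \emph{remainders}
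\begin{equation}\label{eq:rem}
U_iV_i-1,\qquad WU_i-U_iE_i(X_i),\qquad V_iW-E_i(X_i)V_i
\end{equation}
have degree at most $1-R$. For $\mathbf r\in\Z^m$ put $\langle\mathbf r\rangle=\sum r_i/g_i$, and consider
\begin{equation}\label{eq:cut}
\CT\bigl(W_+^{n_0}\,U_1X_1^{r_1}V_1\,W^{n_1}\,U_2X_2^{r_2}V_2\,W^{n_2}\cdots U_mX_m^{r_m}V_m\,W_-^{n_m}\bigr).
\end{equation}
This is a sum over marked walks with three jumps at each of the $m$ cuts. Let $p_i$ be the position just before the jump $r_iv_i'$. The \emph{size} of the walk is
\[
\delta=\sum_i\ell_i\,\omega(p_i,v_i).
\]
Let $\Phi_{\mathbf n}(\delta,\mathbf r)$ be the part of \eqref{eq:cut} of size $\delta$. For the standard splitting we write $\Phi(n,\delta,\mathbf r)$.

We write $Z\approx Z'$ if, for every $B$, one has $Z-Z'=O(|q|^{\kappa n^2-Bn})$ once $R$ is large enough. Here $\mathbf r$ is fixed, the bound is uniform in $\delta$, and the implied constant may depend on $R$.

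By Lemmas~\ref{lem:cost} and~\ref{lem:mark}(i), a jump $w$ at the $i$-th cut contributes $\frac nL\deg_ie_w+o(n)$ to the bound \eqref{eq:cost}. Suppose a remainder \eqref{eq:rem} is inserted at one cut, in place of $U_i$, $V_i$ or $U_iV_i$. Then all large walks have area at most $\kappa n^2-\frac nL(R-1-\langle\mathbf r\rangle)+o(n)$. By \eqref{eq:crude}, any part of the resulting sum is $\approx0$.

\medskip\noindent
\emph{Step 2 -- The defect.}
Put $p_0=p_{m+1}=0$. For $0\le j\le m$, the $j$-th \emph{block} is the part of the walk from $p_j$ to $p_{j+1}$. Since $\ell_iv_i=\gamma_i-\gamma_{i-1}$, summation by parts gives
\begin{equation}\label{eq:size}
\delta=\sum_{j=0}^m\omega(\gamma_j,p_{j+1}-p_j)\in\tfrac1M\Z .
\end{equation}
In block $j$, give a step $u$ the defect $1-\omega(\gamma_j,u)$, and give a jump $w$ coming from $V_j$ or $U_{j+1}$ the defect $-\omega(\gamma_j,w)$. These numbers lie in $\frac1M\Z_{\ge0}$. Since $\omega(\gamma_j,r_jv_j')=r_j/g_j$, their sum over the walk is
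\[
d=n+\langle\mathbf r\rangle-\delta\ \ge\ 0 .
\]

During block $j$ the point $\gamma(t/n)$ is, up to $o(1)$, the midpoint of $\gamma_j$ and a point of $\Pi$. So a step, if placed in $\Sigma$, lowers the bound \eqref{eq:cost} by at least $\frac n{2L}$ times its defect, up to $o(n)$. The same holds for a jump from $V_j$ or $U_{j+1}$, by the definition of $\Gamma_j$ and $\Gamma_{j+1}$.

If $d\ge J$, then at most $MJ$ steps, together with the jumps, account for a defect of at least $J$. Hence, for $\mathbf r=0$ and every $R$,
\begin{equation}\label{eq:tail}
\sum_{\delta\le n-J}\Phi(n,\delta,0)=O\bigl(C_0^n|q|^{\kappa n^2-Jn/(3L)}\bigr).
\end{equation}

\medskip\noindent
\emph{Step 3 -- Three relations.}
Replacing each $U_iV_i$ by $1$ and using \eqref{eq:marked}, we obtain
\begin{equation}\label{eq:R0}
f_n\approx\sum_{\delta\le n}\Phi(n,\delta,0).
\end{equation}

Next, increase $n_{i-1}$ or $n_i$ by one. This inserts a factor $W$ before $U_i$ or after $V_i$; in the first and last blocks we use Lemma~\ref{lem:mark}(ii). Replace $WU_i$ by $U_iE_i(X_i)$, or $V_iW$ by $E_i(X_i)V_i$. These replacements respect the size, because a displacement along $v_i'$ does not change $\omega(p_i,v_i)$. In both cases we get $\sum_kE_{i,k}\Phi_{\mathbf n}(\delta,\mathbf r+k\mathbf 1_i)$, where $\mathbf 1_i$ is the $i$-th unit vector.

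So moving one step across a cut changes $\Phi_{\mathbf n}$ by $\approx0$. Two splittings of the same integer differ by boundedly many such moves. Therefore
\begin{equation}\label{eq:R1}
\Phi(n+1,\delta,\mathbf r)\approx\sum_kE_{i,k}\,\Phi(n,\delta,\mathbf r+k\mathbf 1_i),\qquad i=1,\dots,m .
\end{equation}

Finally, let $\mathbf N=(Mg_i\ell_i)_i$, so that $\langle\mathbf N\rangle=ML$. Replacing $\mathbf r$ by $\mathbf r+\mathbf N$ adds $M\ell_iv_i$ to the middle jump at the $i$-th cut. These vectors are the sides of $M\Pi$, so this is a bijection on marked walks. By \eqref{eq:size} it increases the size by $ML$. By \eqref{eq:variation} it increases the area by $M\delta+M^2L/2=\kappa(\delta+ML)^2-\kappa\delta^2$. Thus, exactly,
\begin{equation}\label{eq:R2}
q^{-\kappa(\delta+ML)^2}\,\Phi(n,\delta+ML,\mathbf r+\mathbf N)=q^{-\kappa\delta^2}\,\Phi(n,\delta,\mathbf r).
\end{equation}

\medskip\noindent
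\emph{Step 4 -- Solving the recursion.}
Fix $J$, take $R\ge J$, and put $\mathcal R=K[[s]]/(T^J)$. For $\delta\in\frac1M\Z$ define an $\mathcal R$-linear map $\Psi_\delta:\mathcal R[Y_1^{\pm1},\dots,Y_m^{\pm1}]\to\mathcal R$ by
\[
\Psi_\delta(Y^{\mathbf r})=q^{-\kappa\delta^2}\sum_n\Phi(n,\delta,\mathbf r)\,T^{\,n+\langle\mathbf r\rangle-\delta}.
\]
The exponent is the defect, so it is nonnegative. Only $n=\delta+O(1)$ contribute, with a bound independent of $R$. Truncating $E_i$ does not change $\mathcal F_i$ modulo $T^J$. Hence \eqref{eq:R1} and \eqref{eq:R2} say that, for each fixed Laurent polynomial $P$,
\begin{equation}\label{eq:Psi}
\Psi_\delta\bigl((1-\mathcal F_i(Y_i))P\bigr)=O(|q|^{-B\delta}),\qquad\Psi_{\delta+ML}(Y^{\mathbf N}P)=\Psi_\delta(P).
\end{equation}
The estimate is coefficientwise, and $B$ is as large as we please once $R$ is large. We shall use finitely many $P$, which depend on $J$ but not on $R$.

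In $\mathcal R[Y_i^{\pm1}]$ the element $1-\mathcal F_i$ is divisible by $\prod_\beta(Y_i-y_{i,\beta})$. The quotient is congruent to $-a_i$ modulo the nilpotent element $s$, so it is a unit. Consider the interpolation polynomials
\[
I_\alpha=\prod_i\prod_{\beta\neq\alpha_i}\frac{Y_i-y_{i,\beta}}{y_{i,\alpha_i}-y_{i,\beta}},\qquad\sum_\alpha I_\alpha=1 .
\]
Fix $\mu_0\in\Lambda$. Modulo the ideal generated by the $1-\mathcal F_i$ we have $Y_iI_\alpha\equiv y_{i,\alpha_i}I_\alpha$. By \eqref{eq:roots}, this gives $Y^{\mathbf N}I_\alpha\equiv\mu_0^{-M^2L}e^{-MLh_\alpha}I_\alpha$. So \eqref{eq:Psi} yields
\[
\Psi_\delta(I_\alpha)=\mu_0^{-M^2L}e^{-MLh_\alpha}\,\Psi_{\delta+ML}(I_\alpha)+O(|q|^{-B\delta}).
\]

The coefficients of $e^{\pm\delta h_\alpha}$ in $\mathcal R$ are polynomials in $\delta$. It follows that $\mu_0^{-M\delta}e^{-\delta h_\alpha}\Psi_\delta(I_\alpha)$ converges along each progression of difference $ML$, at an exponential rate that is arbitrarily fast for large $R$. Expand the periodic limit in characters of $\frac1M\Z/ML\Z$, and sum over $\alpha$. We obtain $C'_{\alpha,\mu}\in\mathcal R$, depending on $J$ and $R$, with
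\begin{equation}\label{eq:solved}
\Psi_\delta(1)=\sum_\alpha\sum_{\mu\in\Lambda}\mu^{M\delta}C'_{\alpha,\mu}e^{\delta h_\alpha}+O(|q|^{-B\delta}),
\end{equation}
where again $B$ is as large as we please.

\medskip\noindent
\emph{Step 5 -- Passing to the limit.}
By \eqref{eq:tail} and \eqref{eq:R0}, for $R$ large,
\[
f_n=\sum_{n-J<\delta\le n}q^{\kappa\delta^2}[T^{n-\delta}]\Psi_\delta(1)+O\bigl(C_0^n|q|^{\kappa n^2-Jn/(3L)}\bigr).
\]
This holds for all $n\in\frac1M\Z$, since $f_n$ and the sum both vanish when $n$ is not an integer. Substitute \eqref{eq:solved}, and lift the $C'_{\alpha,\mu}$ to $K[[s]]$. The terms of order at least $T^J$ in $C'_{\alpha,\mu}e^{h_\alpha\vartheta}$ contribute an element of $\mathcal M$ of norm at most $|\mu_0|^M|q|^{-2\kappa J}$. Therefore, for $R$ large,
\[
\Bigl\|\partial f-\sum_{\alpha,\mu}C'_{\alpha,\mu}e^{h_\alpha\vartheta}\Theta_\mu\Bigr\|\le\max\bigl(C_0|q|^{-J/(3L)},\ |\mu_0|^M|q|^{-2\kappa J}\bigr).
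\]
Letting $J\to\infty$, we see that $\partial f$ lies in the closure of the $K[[s]]$-module generated by the finitely many elements $e^{h_\alpha\vartheta}\Theta_\mu$. That module is closed.
\end{proof}

\section{From large orders to algebraic independence}\label{sec:indep}

Formula \eqref{eq:large} carries information only if its left side is nonzero.

\begin{definition}
A convenient $W$ has \emph{maximal growth} if
\[
\limsup_{n\to\infty}\bigl(|c_n|\,|q|^{-\kappa n^2}\bigr)^{1/n}>0,
\]
that is, if $\partial f_W\neq0$ for the value of $\kappa$ attached to $W$.
\end{definition}

This property is preserved when $W$ is multiplied by a nonzero scalar. Let $\mathcal S$ be the ring of series $\sum\varphi_nT^n\in K[[T]]$ with $\log|\varphi_n|\le o(n^2)$. It contains all polynomials and all convergent series.

\begin{theorem}[Independence]\label{thm:indep}
Let $W_1,\dots,W_r$ be convenient, of maximal growth and with pairwise distinct periods. Then $G_{W_1},\dots,G_{W_r}$ are differentially independent over $\mathcal S$.
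\end{theorem}

\begin{proof}
Write $f^{[k]}=f_{W_k}$. Since $G_{W_k}=1+\theta f^{[k]}$, it suffices to prove that the series $\theta^if^{[k]}$, $i\ge0$, are algebraically independent over $\mathcal S$.

Use Section~\ref{sec:calculus} with a common $M$ and with $\kappa$ the largest of the constants $\kappa(W_k)$. The ring $\mathcal N$ contains $\mathcal S$, and it contains all $\theta^if^{[k]}$ with $\kappa(W_k)<\kappa$. By induction on $r$, it is enough to show that the $\theta^if^{[k]}$ with $\kappa(W_k)=\kappa$ are algebraically independent over $\mathcal N$. We consider only these $k$.

We first show that the elements $\theta^i\partial f^{[k]}$ are linearly independent over $K((s))$. By Theorem~\ref{thm:large} and Lemma~\ref{lem:exp}(i), $\partial f^{[k]}$ is a finite sum of terms $Ce^{h\vartheta}\Theta_\mu$, with distinct pairs $(h,\mu)$, with $\mu\in S$ and with $C\in K((s))^\times$. The sum is nonempty, by maximal growth. The part of each $h$ with integer exponents is $f^{[k]}$, so different $k$ involve different $h$. By \eqref{eq:thetaH},
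\[
\theta^i\bigl(Ce^{h\vartheta}\Theta_\mu\bigr)=\bigl(C(1+\theta h)^i\vartheta^i+\text{lower powers of }\vartheta\bigr)e^{h\vartheta}\Theta_\mu,
\]
and $1+\theta h\ne0$. Linear independence now follows from Lemma~\ref{lem:exp}(ii).

Suppose that a nonzero polynomial $P$ over $\mathcal N$, in variables $Z_{ik}$, vanishes at $Z_{ik}=\theta^if^{[k]}$. Choose $P$ of least total degree; it is not constant. Apply $\partial$, which kills $\mathcal N$. By Lemma~\ref{lem:leibniz},
\[
\sum_{i,k}P_{ik}\;\theta^i\partial f^{[k]}=0,
\]
where $P_{ik}\in K((s))$ is the value at the same point of the partial derivative of $P$ in $Z_{ik}$. So all $P_{ik}$ vanish. In characteristic zero some partial derivative of $P$ is a nonzero polynomial. This contradicts the minimality of the degree.
\end{proof}

\section{The leading coefficient}\label{sec:leading}

It remains to rule out cancellation among the walks of nearly maximal area.

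\begin{proposition}[Criteria for maximal growth]\label{prop:max}
A convenient $W$ has maximal growth in each of the following cases.
\begin{enumerate}
\item[(a)] The absolute value is non-archimedean, all $|a_u|\le1$, and $|a_i|=1$ at the vertices.
\item[(b)] The absolute value is $q^{-1}$-adic, trivial on $\C\subset K$, and all $a_u\in\mathbb R_{\ge0}[q^{\pm1/2}]$. Or $K=\C$, $q^{1/2}>1$ and all $a_u\ge0$.
\item[(c)] The polygon $\Delta$ is a triangle or a parallelogram centred at the origin, and the only monomials of $W$ on its boundary are the vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\in ML\Z$ and $k_i=n\ell_i/L$. By Lemma~\ref{lem:wulff}, the closed words of length $n$ and area $\kappa n^2$ are the rotations of $v_1^{k_1}\cdots v_m^{k_m}$. Exactly one of them is marked, and all other closed words have smaller area. In case (a), formula \eqref{eq:marked} gives $|f_n|=|q|^{\kappa n^2}$ for large $n\in ML\Z$. In case (b) no cancellation is possible, so $|c_n|\ge|q|^{\kappa n^2}\prod|a_i|^{k_i}$.

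In case (c), rescale $W$ so that $\prod a_i^{M\ell_i}=1$. For a parallelogram all $\ell_i$ are equal, and we arrange $a_1a_2a_3a_4=1$. Call $\kappa n^2-A$ the \emph{deficit} of a walk; all walks here are without jumps.

We first bound the contribution of large deficits. Fix a real $\tau$ with $1<\tau<|q|$. Apply \eqref{eq:sharp} over $\C$, with coefficients $|a_u|$ and with $\tau$ in place of $q$. It shows that the sum of $\tau^{-\rm deficit}\prod|a_u|$ over all walks of length $n$ is $O(n)$. By Lemma~\ref{lem:mark}(iii), the same sum over the large marked walks is $O(1)$. So in \eqref{eq:marked} the walks of deficit at least $D$ contribute $O((\tau/|q|)^D)$ to $q^{-\kappa n^2}f_n$, uniformly in $n$.

Now fix $D$, let $n$ be large, and take a walk of deficit less than $D$. Inequality \eqref{eq:cost} with $\Sigma=\{u\}$ gives $\omega(\gamma[u],u)\ge1-o(1)$ for every step $u$. Hence $u$ is a vertex $v_i$, and $\gamma[u]$ is within $o(1)$ of the $i$-th side. The cyclic word therefore consists of long runs of $v_1,\dots,v_m$, separated by short stretches in the letters $v_i,v_{i+1}$.

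Sorting these stretches gives a word $v_1^{k_1}\cdots v_m^{k_m}$ with $\sum k_i=n$ and $\sum k_iv_i=0$. The inversions of the $i$-th stretch are the boxes of a partition, and each box lowers the area by $\omega_i=\omega(v_i,v_{i+1})$. For a triangle the $k_i$ are determined by $n$, and the sorted word has deficit $0$. For a parallelogram $k_3=k_1$, $k_4=k_2$, and the sorted word has deficit $\omega_1(k_1-k_2)^2/4$.

Conversely, for large $n$, each choice of $(k_i)$ and of partitions with total deficit less than $D$ comes from exactly one marked walk. Letting $n\to\infty$ and then $D\to\infty$, we find
\[
q^{-\kappa n^2}f_n=\beta_n\prod_{i=1}^m\prod_{k\ge1}(1-q^{-k\omega_i})^{-1}+o(1).
\]
For a triangle this holds along $n\in ML\Z$, with $\beta_n=1$. For a parallelogram it holds along even $n$, with
\[
\beta_n=\sum_{j\equiv n/2\ ({\rm mod}\ 2)}\mathfrak m^{j}p^{j^2},\qquad\mathfrak m=a_1a_3,\quad p=q^{-\omega_1/4}.
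\]
The infinite products are nonzero. If both $\beta_0$ and $\beta_2$ vanished, then $\sum_{j\in\Z}z^jp^{j^2}$ would vanish at $z=\mathfrak m$ and at $z=-\mathfrak m$. By Jacobi's triple product, its zeros are the points $-p^{2k+1}$, $k\in\Z$. We would get $-1\in p^{2\Z}$, which is impossible for $|p|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be the completed algebraic closure of $\C((q^{-1/2}))$. Each $W_k$ has maximal growth, by Proposition~\ref{prop:max}(a) or (b). Since $G_{W_k}(\rho_kT)=G_{\rho_kW_k}(T)$, Theorem~\ref{thm:indep} applies. Maximal growth also implies that $c_n\ne0$ for some $n\ge1$. So the series $G_W(q^{j/2}T)$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Roots of unity are covered by Proposition~\ref{prop:classical}. Let $q$ not be a root of unity, and suppose there is a nontrivial relation. Its coefficients, those of the $W_k$, and $q^{1/2}$ generate a finitely generated field $k_0$.

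There is an absolute value on $k_0$ with $|q|>1$; this is the argument of \cite[Lemma~4.1]{Tits}. If $q$ is transcendental, take the degree valuation on $\mathbb Q(q)$. If $q$ is algebraic, Kronecker's theorem gives a place of $\mathbb Q(q)$ with $|q|>1$. In both cases the absolute value extends to $k_0$.

Embed $k_0$ isometrically in a complete algebraically closed field $K$. By Proposition~\ref{prop:max}(c), the $W_k$ have maximal growth over $K$. This contradicts Theorem~\ref{thm:indep}. The last assertion follows as in the previous proof.
\end{proof}

\section{Fast computation without a Picard--Fuchs equation}\label{sec:fast}

One reason to look for a Picard--Fuchs equation is speed. For $W=x+x^{-1}+y+y^{-1}$, the authors of \cite{CGGLRS} compute $N$ coefficients of $G_W$ in $O(N^2)$ operations over $\C(q)$, and they ask whether fewer suffice. Binary splitting \cite{CC}, applied to their recursion, shows that this is so.

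Put $u=T^2$. By \cite[Sections 7 and 8]{CGGLRS} there are series $C_j\in u^j\C(q)[[u]]$, with $C_0=G_W$ and $C_0+2\sum_{j\ge1}(-1)^jC_j=1$, that satisfy
\[
C_j=u\,(b_j^-C_{j-1}+b_j^0C_j+b_j^+C_{j+1})\quad(j\ge1),\qquad
b_j^\pm=\frac{(1-q^{2j\pm1})(1+q^{j\pm1})}{q^{j\pm1}(1-q^j)},\quad b_j^0=\frac{2(1+q^j)^2}{q^j}.
\]

\begin{proposition}
The series $G_W$ can be computed modulo $u^{N+1}$ in $O(N\log^2N)$ operations over $\C(q)$.
\end{proposition}

\begin{proof}
The recursion gives $C_j=b_1^-\cdots b_j^-u^j+O(u^{j+1})$, with nonzero leading coefficient. So $r_j=C_j/C_{j-1}$ and $\sigma_j=\sum_{k\ge j}(-1)^{k-j}C_k/C_{j-1}$ are $O(u)$. They satisfy
\[
r_j=\frac{ub_j^-}{1-ub_j^0-ub_j^+r_{j+1}},\qquad\sigma_j=r_j(1-\sigma_{j+1}),\qquad\frac1{G_W}=1-2\sigma_1 .
\]
Each step from $j+1$ to $j$ multiplies an error by $O(u)$. So we may replace $r_{N+1}$ and $\sigma_{N+1}$ by $0$. In the homogeneous coordinates $(r:\sigma:1)$ the step is the matrix
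\[
\mathsf A_j=\begin{pmatrix}0&0&ub_j^-\\0&-ub_j^-&ub_j^-\\-ub_j^+&0&1-ub_j^0\end{pmatrix}.
\]
Its entries have degree at most one in $u$. A balanced product tree with fast Fourier multiplication computes $\mathsf A_1\cdots\mathsf A_N$ in $O(N\log^2N)$ operations. Two divisions of power series then give $\sigma_1$ and $G_W$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

The late coefficients of a quantum period are governed by a theta series in the mirror map. For periods of maximal growth this excludes every algebraic, differential or $q$-difference relation in the modulus, apart from equalities between periods. Two questions are not settled here.

\paragraph{Special values of the parameters.}
Theorem~\ref{thm:A} covers every Newton polygon for generic $q$. Theorem~\ref{thm:B} covers every $q$ for the two basic geometries. For a general polygon and special numerical values of $q$ and the coefficients, we have not excluded that all the series $C_{\alpha,\mu}$ in \eqref{eq:large} vanish. The same applies to arbitrary $q$-dependent coefficients. In such a case Theorem~\ref{thm:indep} gives no information, and one would have to study smaller orders of growth.

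\paragraph{Derivatives in $q$.}
Our theorems concern equations at a fixed value of $q$, generic or numerical. The theta series $\Theta_\mu$ satisfy a heat equation, so the argument of Section~\ref{sec:indep} does not exclude partial differential equations in $T$ and $q$ together. It remains open whether a quantum period can satisfy such an equation.

\end{document}
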